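\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{\bf Counting ideals whose norm is a value of a binary cubic form, without Hooley's Delta function}
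\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r_3(n)$ be the number of ideals of norm $n$ in a cyclic cubic field $\K$, and let $F$ be an integral binary cubic form, irreducible over $\K$. Lartaux found an asymptotic formula for the sum of $r_3(F(\bx))$ over the lattice points of a dilated convex domain. We give a short proof of his theorem, with the same uniformity in the form and the domain, and raise the exponent of the logarithmic saving from $0.0034$ to $1/20$. The proof uses neither Hooley's Delta function nor bounds of Nair--Tenenbaum type.
\end{abstract}

\tableofcontents

\section{Introduction and results}

For $\cR\subset\R^2$ and $\xi>0$, put $\cR(\xi):=\{\xi\bx:\bx\in\cR\}$. Fix a cyclic cubic field $\K$ and one of the two primitive Dirichlet characters $\chi$ of order $3$ attached to it. Let $q$ be the conductor of $\chi$, and note that $\chi(-1)=1$. The number of integral ideals of $\K$ of norm $n$ is
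\[
r_3(n):=(1*\chi*\chi^2)(n).
\]
We set $r_3(-n):=r_3(n)$ and $r_3(0):=0$. Given a cubic form $F\in\Z[X,Y]$, we study
\begin{equation}\label{Q}
Q(F,\xi,\cR):=\sum_{\bx\in\Z^2\cap\cR(\xi)}r_3(F(\bx))
\end{equation}
under the following hypotheses, in which $\sigma,\vartheta>0$:
\begin{itemize}
\item[(H1)] $\cR$ is open, bounded and convex;
\item[(H2)] $\|\bx\|\le\sigma$ on $\cR$;
\item[(H3)] $|F(\bx)|\le\vartheta^3$ on $\cR$;
\item[(H4)] $F$ is irreducible over $\K$.
\end{itemize}
Write $\|F\|$ for the largest absolute value of a coefficient of $F$, and $\varrho_F^+(n)$ for the number of zeros of $F$ in $(\Z/n\Z)^2$. Let $\cE$ be the set of integers $n\ge1$ such that $\chi(n/(n,q^\infty))=1$, and let $\cE_d$ be its image in $\Z/d\Z$. Finally, put
\[
\eta:=1/20.
\]

\begin{theorem}\label{main}
Let $\eps>0$ and $\xi>1$. Assume {\rm(H1)--(H4)} and $\max(\sigma,\vartheta)\ge1/\sqrt\xi$. Then
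\[
Q(F,\xi,\cR)=K(F)L(1,\chi)L(1,\chi^2)\vol(\cR)\,\xi^2
+O\Big(\frac{\|F\|^\eps(\sigma^2+\vartheta^2)\xi^2}{(\log\xi)^\eta}\Big),
\]
with an implied constant depending only on $\K$ and $\eps$. Here $K(F):=K_q(F)\prod_{p\nmid q}K_p(F)$, the primes being taken in increasing order, and
\begin{align*}
K_p(F)&:=\Big(1-\frac{\chi(p)}p\Big)\Big(1-\frac{\chi^2(p)}p\Big)\sum_{\nu\ge0}\frac{\varrho_F^+(p^\nu)}{p^{2\nu}}(\chi*\chi^2)(p^\nu),\\
K_q(F)&:=\lim_{j\to\infty}\frac3{q^{2j}}\,\#\{\bx\in(\Z/q^j\Z)^2:F(\bx)\in\cE_{q^j}\}.
\end{align*}
\end{theorem}

\begin{remark}
This is Lartaux's theorem \cite[Th\'eor\`eme 1.1]{L1}. It is stated there with $\eta=0.0034$, for domains with $C^1$ boundary, and for $\sigma,\vartheta\in[\xi^{-1/2},\xi^{3/2}]$. His separate geometric description of $K(F)$ when $O_\K$ is principal \cite[\S5]{L1} is not needed here and is not reproved.
\end{remark}

The proof in \cite{L1}, the only earlier one we know, adapts the work of La Bret\`eche and Tenenbaum on Ch\^atelet surfaces \cite{BT2}. For $\bx$ of size $X$, the hard factorisations $|F(\bx)|=d_0d_1d_2$ are those with every $d_i$ close to $X$. Lartaux bounds their contribution, for each $\bx$, by a twisted Hooley function $\Delta_3(F(\bx),\chi,\chi^2)$. He then needs the mean square of that function, which is the subject of a companion paper \cite{L2}, together with the sieve bounds of \cite{BT1,He} for sums over polynomial values.

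We take absolute values for each modulus $m=d_1d_2$ instead. By symmetry $d_0$ may be taken to be the largest factor, so that $m\ll X^2$. Even for such $m$, counting lattice points bounds the number of primitive $\bx$ with $m\mid F(\bx)$ to the right order. It therefore suffices to show that the coefficient $\sum_{d_1d_2=m}\chi(d_1)\chi^2(d_2)$, with $d_1$ and $d_2$ of prescribed sizes, is small on average over $m$. This is Lemma~\ref{key}. It concerns ordinary integers rather than values of $F$, involves no supremum, and follows from H\"older's inequality and one Euler product.

The idea behind that lemma is due to Hooley \cite{Ho}: a mean square of a character sum over divisors is played against the scarcity of integers having such divisors. It was applied to binary forms by Heath-Brown \cite{HB2} and by La Bret\`eche and Browning \cite{BB}. The weights $z^{\Omega(m)}$ are the usual device for Erd\H{o}s's multiplication table problem; see \cite[Chapter 2]{HT}. Small moduli are handled by Daniel's lattice method \cite{Dan}, and the symmetry between the three factors is already used in \cite{L1}. Our contribution is to apply Hooley's idea to the modulus, and to arrange the hyperbola method (Lemma~\ref{hyp}) so that the coefficients do not depend on $\bx$. The only analytic results we quote are the three classical ones in \S\ref{local}.

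\section{Preliminaries}

Implied constants depend at most on $\K$ and $\eps$, and $\eps$ may change from line to line. We freely use $\tau_3(n)\ll n^\eps$ and $C^{\omega(n)}\ll n^\eps$ for fixed $C$. The norm on $\R^2$ is Euclidean. A \emph{lattice} is a subgroup of finite index in $\Z^2$, and a vector is \emph{primitive} if its coordinates are coprime integers.

Let $\cD(F)$ be the discriminant of $F$. A pair $(F,P)$, with $P$ a positive integer, is \emph{admissible} if $F$ has coprime coefficients, satisfies (H4), and
\[
q\,F(1,0)\,\cD(F)\mid P,\qquad P\ge\|F\|.
\]
In this section and in \S\ref{approx} we fix an admissible pair.

\subsection{Roots of the congruence and $L$-functions}\label{local}

If $(m,P)=1$, let $\varrho(m)$ be the number of roots of $F(t,1)$ modulo $m$. Otherwise put $\varrho(m):=0$. This function is multiplicative, and Hensel's lemma gives $\varrho(p^\nu)=\varrho(p)\le3$ for $\nu\ge1$. Hence $\varrho\le\tau_3$ and $\varrho(mn)\le\varrho(m)\varrho(n)$. If $(m,P)=1$ and $\by$ is primitive with $m\mid F(\by)$, then $(y_2,m)=1$. So $\by$ lies in exactly one of the $\varrho(m)$ lattices
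\begin{equation}\label{lat}
\{\by\in\Z^2:y_1\equiv ty_2\bmod m\},\qquad F(t,1)\equiv0\bmod m.
\end{equation}
Each of them has index $m$, and $F$ vanishes modulo $m$ on it.

Let $k$ be the cubic field generated by a root of $F(t,1)$. Its discriminant is at most $F(1,0)^2|\cD(F)|\le P^2$ in absolute value. For $\psi\in\{1,\chi,\chi^2\}$, put $L_k(s,\psi):=\sum_{\mathfrak a}\psi(N\mathfrak a)N\mathfrak a^{-s}$, so that $L_k(s,1)=\zeta_k(s)$. For $p\nmid P$, Dedekind's theorem shows that $k$ has $\varrho(p)$ prime ideals of norm $p$. Thus, for $\Re s\ge3/4$, the reciprocal of the Euler factor of $L_k(s,\psi)$ at $p$ is
\begin{equation}\label{euler}
1-\psi(p)\varrho(p)p^{-s}+O(p^{-3/2})\quad\text{if }p\nmid P,\qquad O(1)\quad\text{if }p\mid P.
\end{equation}
By (H4), $\K$ is not contained in the Galois closure of $k$. Hence $\chi\circ N$ and $\chi^2\circ N$ are non-principal Hecke characters of $k$ modulo $q$, and their $L$-functions are entire. We quote three facts.

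\begin{itemize}
\item[(A)] \emph{The convexity bound} \cite[Theorems 4 and 5]{Ra}. For each $\eps>0$ there is $\delta=\delta(\eps)\in(0,1/8]$ such that, for $1-\delta\le\Re s\le2$,
\[
|(s-1)\zeta_k(s)|+|L_k(s,\chi)|+|L_k(s,\chi^2)|\ll P^\eps|s|^2 .
\]
\item[(B)] \emph{Mertens' theorem for Hecke characters}, a consequence of the prime ideal theorem \cite[\S\S5.6, 5.10]{IK}. For $\psi\in\{\chi,\chi^2\}$, the Euler products of $L(s,\psi)$ and $L_k(s,\psi)$, taken over increasing $p$, converge at $s=1$ to the non-zero values $L(1,\psi)$ and $L_k(1,\psi)$. No uniformity is needed.
\item[(C)] \emph{An elementary inequality} \cite[Theorem 01]{HT}. Let $f\ge0$ be multiplicative, with $\sum_{p\le y}f(p)\log p\le Ay$ for all $y\ge0$ and $\sum_p\sum_{\nu\ge2}f(p^\nu)p^{-\nu}\log p^\nu\le B$. Then, for $x>1$,
\[
\sum_{n\le x}f(n)\le(A+B+1)\frac{x}{\log x}\sum_{n\le x}\frac{f(n)}n .
\]
\end{itemize}

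For $x\ge3$ we have $\sum_{p\le x}\varrho(p)/p\le\log\zeta_k(1+1/\log x)+O(1)$, and (A) gives $\zeta_k(1+1/\log x)\ll P^\eps\log x$. So (C) yields, for $0<z\le3/2$,
\begin{equation}\label{mean}
\sum_{n\le x}\varrho(n)z^{\Omega(n)}\ll\frac x{\log x}\exp\Big(z\sum_{p\le x}\frac{\varrho(p)}p\Big)\ll P^\eps x(\log x)^{z-1}.
\end{equation}

\subsection{Lattice points}

The two lemmas below are standard; compare \cite{Dav,HB1,St}. For $Y>0$, call a Borel set $\cA$ \emph{$Y$-simple} if it lies in the disc $\|\by\|\le Y$ and meets every line in at most four intervals.

\begin{lemma}\label{count}
Let $\Lambda$ be a lattice whose shortest non-zero vector has length $\lambda$, and let $W\ge1$ be an integer prime to $\det\Lambda$. Let $a:(\Z/W\Z)^2\to[0,3]$ have mean value $\alpha$. If $\cA$ is $Y$-simple, then
\[
\sum_{0\ne\by\in\Lambda\cap\cA}a(\by)=\alpha\frac{\vol(\cA)}{\det\Lambda}+O\Big(\frac{W^2Y}\lambda\Big).
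\]
\end{lemma}

\begin{proof}
Use coordinates with respect to a reduced basis of $\Lambda$. Then $\Lambda$ becomes $\Z^2$, and $\cA$ becomes a set of area $\vol(\cA)/\det\Lambda$ inside a square of side $O(R)$, where $R:=Y/\lambda$. If $R<1$, the sum is empty and this area is $O(R)$.

If $R\ge1$, count the points in a given class modulo $W$ by replacing the sum by an integral in one variable and then in the other. Each line costs $O(1)$, so the count is $W^{-2}\vol(\cA)/\det\Lambda+O(R)$. Now sum over the classes, noting that $\Lambda/W\Lambda\to(\Z/W\Z)^2$ is bijective.
\end{proof}

\begin{lemma}\label{upper}
For every $e\ge1$ we have $\varrho_F^+(e)/e^2\le3^{\omega(e)}e^{-1/3}$. If $e\mid P^\infty$ and $(m,P)=1$, then
\[
\#\{\by\text{ primitive}:\|\by\|\le Y,\ em\mid F(\by)\}\ll3^{\omega(e)}\varrho(m)\Big(1+\frac{Y^2}{e^{1/3}m}\Big).
\]
\end{lemma}

\begin{proof}
By Gauss's lemma, $F=\ell_1\ell_2\ell_3$ over $\overline{\Q}_p$, where each linear form $\ell_i$ has integral coefficients, one of them a unit. If $p^\nu\mid F(\by)$, then $|\ell_i(\by)|_p\le p^{-\nu/3}$ for some $i$. This inequality defines a lattice whose index is a power of $p$. The index is at least $p^{\nu/3}$, as one sees on the coordinate axis belonging to the unit coefficient. So $\{\by:e\mid F(\by)\}$ is covered by $3^{\omega(e)}$ lattices, each of index at least $e^{1/3}$ and dividing $e^\infty$. This proves the first claim.

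For the second, intersect these lattices with those in \eqref{lat}. It remains to see that a lattice $\Lambda$ contains $O(1+Y^2/\det\Lambda)$ primitive vectors of length at most $Y$. Order these vectors by argument. With at most two exceptions, consecutive ones form with the origin a triangle of area at least $\frac12\det\Lambda$. These triangles lie in the disc and have disjoint interiors.
\end{proof}

\subsection{Twisted divisor sums with two factors}

Write $\mathrm d^*(u,v):=\mathrm du\,\mathrm dv/(uv)$ for the Haar measure on $(0,\infty)^2$. Fix a smooth function $h\ge0$ supported in $[1/2,2]$, normalised so that
\[
\phi(u,v):=h(u)h(v)h(1/(uv))\qquad\text{satisfies}\qquad\iint\phi\dd^*(u,v)=1.
\]
The Mellin transform $\widehat\phi(s_1,s_2):=\iint\phi(u,v)u^{s_1}v^{s_2}\dd^*(u,v)$ is entire, and decays faster than any polynomial in vertical strips. For $U,V>0$ put
\[
\Delta_{U,V}(m):=\sum_{d_1d_2=m}\chi(d_1)\chi^2(d_2)\,\phi\Big(\frac{d_1}U,\frac{d_2}V\Big).
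\]
This vanishes unless $U,V\ge1/2$ and $UV/2\le m\le2UV$. Moreover,
\begin{equation}\label{tau}
\iint|\Delta_{U,V}(m)|\dd^*(U,V)\le\tau(m).
\end{equation}

\begin{lemma}\label{key}
If $Y\ge16$ and $Y^{1/2}\le U,V\le Y^2$, then
\[
\sum_m\varrho(m)|\Delta_{U,V}(m)|\ll P^\eps\,UV\,\frac{(\log\log Y)^{2/3}}{(\log Y)^{1/18}}.
\]
\end{lemma}

\begin{proof}
By H\"older's inequality, the cube of the sum is at most $\Sigma_1\Sigma_2\Sigma_3$, where
\begin{gather*}
\Sigma_1:=\sum_{m\le2UV}\varrho(m)(3/2)^{\Omega(m)},\qquad
\Sigma_2:=\sum_m\varrho(m)(2/3)^{\Omega(m)}|\Delta_{U,V}(m)|,\\
\Sigma_3:=\sum_m\varrho(m)|\Delta_{U,V}(m)|^2.
\end{gather*}
By \eqref{mean}, $\Sigma_1\ll P^\eps UV(\log Y)^{1/2}$. Since $\varrho(d_1d_2)\le\varrho(d_1)\varrho(d_2)$, it also gives
\[
\Sigma_2\ll\sum_{d_1\le2U}\varrho(d_1)(2/3)^{\Omega(d_1)}\sum_{d_2\le2V}\varrho(d_2)(2/3)^{\Omega(d_2)}\ll P^\eps UV(\log Y)^{-2/3}.
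\]
As $\frac12-\frac23=-\frac16$, it is enough to prove that $\Sigma_3\ll P^\eps UV(\log\log Y)^2$.

Expand the square and apply Mellin inversion on the lines $s_j=\frac12+\frac1{\log Y}+it_j$:
\[
\Sigma_3=\frac1{(2\pi)^4}\int_{\R^4}\widehat\phi(s_1,s_2)\widehat\phi(s_3,s_4)U^{s_1+s_3}V^{s_2+s_4}D(\boldsymbol s)\dd\boldsymbol t,
\]
where
\[
D(\boldsymbol s):=\sum_{d_1d_2=d_3d_4}\frac{\varrho(d_1d_2)\chi(d_1d_4)\chi^2(d_2d_3)}{d_1^{s_1}d_2^{s_2}d_3^{s_3}d_4^{s_4}}.
\]
The Euler factor of $D$ is $1$ at $p\mid P$, and at $p\nmid P$ it is
\[
1+\varrho(p)\Big(\frac1{p^{s_1+s_3}}+\frac1{p^{s_2+s_4}}+\frac{\chi^2(p)}{p^{s_1+s_4}}+\frac{\chi(p)}{p^{s_2+s_3}}\Big)+O(p^{-2}).
\]
Comparison with \eqref{euler} gives
\[
D(\boldsymbol s)\ll P^\eps\,\big|\zeta_k(s_1+s_3)\zeta_k(s_2+s_4)L_k(s_1+s_4,\chi^2)L_k(s_2+s_3,\chi)\big|.
\]
Only the first two factors have poles. By (A) and the decay of $\widehat\phi$,
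\[
\Sigma_3\ll P^\eps UV\bigg(\iint_{\R^2}\frac{(1+t^2)^{-1}(1+t'^2)^{-1}}{|t+t'|+1/\log Y}\dd t\dd t'\bigg)^2\ll P^\eps UV(\log\log Y)^2.\qedhere
\]
\end{proof}

The main term will come from the next lemma. Put
\[
g(m):=\frac{\varrho(m)}m\prod_{p\mid m}\frac p{p+1},\qquad G(U,V):=\sum_mg(m)\Delta_{U,V}(m).
\]

\begin{lemma}\label{series}
With $\delta$ as in {\rm(A)}, we have $G(U,V)\ll P^\eps(UV)^{-\delta}$ and
\[
\iint G(U,V)\dd^*(U,V)=Z:=\prod_{p\nmid P}\sum_{\nu\ge0}(\chi*\chi^2)(p^\nu)g(p^\nu).
\]
In particular $Z\ll P^\eps$.
\end{lemma}

\begin{proof}
For $\Re s_1,\Re s_2>0$, write
\[
Z(s_1,s_2):=\sum_{d_1,d_2}\frac{\chi(d_1)\chi^2(d_2)g(d_1d_2)}{d_1^{s_1}d_2^{s_2}}=L_k(1+s_1,\chi)L_k(1+s_2,\chi^2)H(s_1,s_2).
\]
By \eqref{euler}, when $\Re s_1,\Re s_2>-1/4$ the Euler factor of $H$ is $1+O(p^{-3/2})$ at $p\nmid P$ and $O(1)$ at $p\mid P$. So $H$ is holomorphic and $O(P^\eps)$ there. Now $G$ is the inverse Mellin transform of $\widehat\phi(s_1,s_2)Z(s_1,s_2)$. Moving both lines to $\Re s_j=-\delta$ and using (A) gives the bound for $G$.

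Since $G$ is supported on $U,V\ge1/2$, we may let $s\to0^+$ in
\[
\iint G(U,V)(UV)^{-s}\dd^*(U,V)=\widehat\phi(s,s)Z(s,s).
\]
The limit is $Z(0,0)$, which equals $Z$ by (B).
\end{proof}

\section{Reduction of the problem}

\subsection{Approximating the congruence sums}\label{approx}

Let $e\mid P^\infty$ and $W:=eP$. If $(y_1,y_2,P)=1$ and $(F(\by),P^\infty)=e$, put
\[
a(\by):=1+\chi(F(\by)/e)+\chi^2(F(\by)/e),
\]
and otherwise put $a(\by):=0$. This function has period $W$ and takes values in $\{0,3\}$. Let $\alpha$ be its mean value, and put $\kappa:=\alpha\prod_{p\nmid P}(1-p^{-2})$. Lemmas~\ref{upper} and~\ref{series} give
\begin{equation}\label{kappa}
\kappa Z\ll W^\eps e^{-1/3}.
\end{equation}
For $(m,P)=1$, define
\[
N(m,\cA):=\sum_{\substack{\by\in\cA\text{ primitive}\\ m\mid F(\by)}}a(\by),\qquad
E(m):=\sup_{\cA\ Y\text{-simple}}\big|N(m,\cA)-\kappa g(m)\vol(\cA)\big|.
\]
We can afford to lose any fixed power of $W\log Y$ in the next estimate, so crude bounds suffice.

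\begin{lemma}\label{level}
If $Y\ge W$ and $1\le M\le Y^2$, then
\[
\sum_{\substack{m\le2M\\(m,P)=1}}\tau(m)E(m)\ll W^3Y\sqrt M\,(\log Y)^{75}.
\]
\end{lemma}

\begin{proof}
Only those $m$ with $\varrho(m)>0$ contribute. Let $\lambda(m)$ be the least length of a non-zero $\bv\in\Z^2$ with $m\mid F(\bv)$. Then $\lambda(m)\le m$, and Minkowski's theorem applied to \eqref{lat} gives $\lambda(m)\le\sqrt{2m}\le2Y$.

Let $\Lambda$ be one of the lattices \eqref{lat}. By M\"obius inversion,
\[
\sum_{\by\in\Lambda\cap\cA\text{ primitive}}a(\by)=\sum_{\substack{d\le Y\\(d,P)=1}}\mu(d)\sum_{0\ne\by\in\Lambda\cap d\Z^2\cap\cA}a(\by).
\]
The lattice $\Lambda\cap d\Z^2$ has index $md^2/(d,m)$. If $d\bz\in\Lambda$, then $(d,m)\bz\in\Lambda$, because $m\bz\in\Lambda$. So the non-zero vectors of $\Lambda\cap d\Z^2$ have length at least $d\lambda(m)/(d,m)$. We apply Lemma~\ref{count}, and use
\begin{gather*}
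\sum_{d\le Y}\frac{(d,m)}d\ll\tau(m)\log Y,\qquad\sum_{d>Y}\frac{(d,m)}{d^2}\ll\frac{\tau(m)}Y,\\
\sum_{(d,P)=1}\frac{\mu(d)(d,m)}{d^2}=\prod_{p\nmid P}(1-p^{-2})\prod_{p\mid m}\frac p{p+1}.
\end{gather*}
Summing over $\Lambda$, we obtain $E(m)\ll W^2Y(\log Y)\,\tau(m)\varrho(m)/\lambda(m)$. Since $\tau^4\varrho^2\le\tau_{144}$, the Cauchy--Schwarz inequality bounds the sum in the lemma by
\[
\ll W^2Y(\log Y)\big(M(\log Y)^{143}\big)^{1/2}J^{1/2},\qquad J:=\sum_{\substack{m\le2M\\ \varrho(m)>0}}\frac1{\lambda(m)^2}.
\]

It remains to show that $J\ll P(\log Y)^4$. Let $\tau^*(n)$ count the positive divisors of $n$ prime to $P$. Group the $m$ according to a vector of length $\lambda(m)$, and write that vector as $b\bv$ with $\bv$ primitive. This gives
\[
J\le\sum_{b\ge1}\frac{\tau(b^3)}{b^2}\sum_{\substack{\bv\text{ primitive}\\ \|\bv\|\le2Y}}\frac{\tau^*(F(\bv))}{\|\bv\|^2}.
\]
If $\|\bv\|\le R$ with $1\le R\le2Y$, then $|F(\bv)|\le4PR^3$. So at least half of the divisors counted by $\tau^*(F(\bv))$ are at most $2PR^2$. By Lemma~\ref{upper} with $e=1$,
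\[
\sum_{\substack{\bv\text{ primitive}\\ \|\bv\|\le R}}\tau^*(F(\bv))\ll\sum_{d\le2PR^2}\varrho(d)\Big(1+\frac{R^2}d\Big)\ll PR^2(\log Y)^3.
\]
Dyadic summation over $R$ completes the proof.
\end{proof}

\subsection{A symmetric hyperbola identity}

\begin{lemma}\label{hyp}
For $n\ge1$ prime to $q$,
\[
r_3(n)=\big(1+\chi(n)+\chi^2(n)\big)\iint_{UV\max(U,V)\le n}\ \sum_{m\mid n}\Delta_{U,V}(m)\dd^*(U,V).
\]
In particular, $r_3(n)\ne0$ implies $\chi(n)=1$.
\end{lemma}

\begin{proof}
Give the surface $U_0U_1U_2=n$ the measure $\mathrm d^*(U_1,U_2)$, which is invariant under permutations of the three coordinates. On this surface consider
\[
f(U_0,U_1,U_2):=\sum_{d_0d_1d_2=n}\chi(d_1)\chi^2(d_2)\prod_{j=0}^2h(d_j/U_j)=\sum_{m\mid n}\Delta_{U_1,U_2}(m).
\]
Its integral is $r_3(n)$. Since $\chi(d_0)\chi^2(d_1)=\chi(n)\chi(d_1)\chi^2(d_2)$, we have
\[
f(U_2,U_0,U_1)=\chi(n)f(U_0,U_1,U_2).
\]
Up to a null set, the surface is the disjoint union of the region $U_0\ge\max(U_1,U_2)$ and its two images under this cyclic shift. The identity follows.
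\end{proof}

\subsection{Parametrising the sum \eqref{Q}}

For an admissible pair $(F,P)$, an integer $e\mid P^\infty$ and a bounded set $\cB$, put
\[
S(F,P,e,\cB):=\sum_{\substack{\by\in\cB\text{ primitive}\\(F(\by),P^\infty)=e}}r_3(F(\by)/e).
\]
Now let $F$ be any form satisfying (H4). Write $F=cF_0$, where $c\ge1$ is the content of $F$. For $b\ge1$, set
\[
P_b:=qb\,\|F\|\,|F(1,0)\cD(F)|\ll b\|F\|^6.
\]
The pair $(F_0,P_b)$ is admissible, and $bc\mid P_b^\infty$. Each non-zero $\bx\in\Z^2$ is uniquely $b\by$ with $b\ge1$ and $\by$ primitive. If $e=(F_0(\by),P_b^\infty)$, then $F(\bx)$ is the product of the coprime integers $cb^3e$ and $F_0(\by)/e$. Therefore
\begin{equation}\label{param}
Q(F,\xi,\cR)=\sum_{b\ge1}\sum_{e\mid P_b^\infty}r_3(cb^3e)\,S\big(F_0,P_b,e,\cR(\xi/b)\big).
\end{equation}
The following estimate is uniform in all parameters, so neither sum will need truncating.

\begin{prop}\label{prop}
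Let $(F,P)$ be admissible, $e\mid P^\infty$ and $Y>0$. Let $\cB$ be an open convex set on which $\|\by\|\le Y$ and $|F(\by)|\le Y^3$. Then
\[
S(F,P,e,\cB)=\kappa Z\vol(\cB)+O\Big(\frac{(eP)^\eps\,Y^2}{e^{1/3}(\log(2+Y))^\eta}\Big).
\]
\end{prop}

\section{Proof of Proposition \ref{prop} and Theorem \ref{main}}

\begin{proof}[Proof of Proposition \ref{prop}]
Write $S$ for the sum, and put
\[
W:=eP,\qquad T:=(W\log(2+Y))^{200},\qquad M:=Y^2/T.
\]
Suppose first that $Y<T^4$, so that $2+Y\ll W^{1600}$. If the sum is not empty, then $e\le Y^3$. The divisor bound and Lemma~\ref{upper} with $m=1$ then give $S\ll W^\eps e^{-1/3}Y^2$. The main term obeys the same bound by \eqref{kappa}. As $\log(2+Y)\ll W^\eps$, the result follows in this case.

From now on $Y\ge T^4$. Apply Lemma~\ref{hyp} to $n=|F(\by)|/e$, whose divisors are the divisors of $F(\by)$ prime to $P$. We get
\begin{equation}\label{S}
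S=\iint\sum_{(m,P)=1}\Delta_{U,V}(m)\,N(m,\cB_{U,V})\dd^*(U,V),
\end{equation}
where
\[
\cB_{U,V}:=\{\by\in\cB:|F(\by)|\ge eUV\max(U,V)\}.
\]
This set is $Y$-simple, because $\cB$ is convex and $F^2$ has degree at most $6$ on any line. Let $S_1$ and $S_2$ be the contributions to \eqref{S} of $UV\le M$ and $UV>M$ respectively.

\medskip
\emph{The range $UV\le M$.} By \eqref{tau} and Lemma~\ref{level},
\[
S_1=\kappa\iint_{UV\le M}G(U,V)\vol(\cB_{U,V})\dd^*(U,V)+O\big(W^3Y\sqrt M(\log Y)^{75}\big).
\]
By the choice of $T$, the error is $O(Y^2/(W\log Y))$.

For fixed $y_2$, the inequality $|F(\by)|<t$ confines $y_1$ to three intervals of length $2t^{1/3}$, since $|F(1,0)|\ge1$. When $U,V\ge1/2$ and $UV\le Y$, it follows that
\[
\vol(\cB\setminus\cB_{U,V})\ll Y(eY^2)^{1/3}\le Y^{11/6}.
\]
By Lemma~\ref{series}, the integral of $|G|$ is $O(P^\eps)$, and its integral over $UV>Y$ is $O(P^\eps Y^{-\delta/2})$. Since $M\ge Y$ and $\kappa\ll e^{-1/3+\eps}$, we conclude that
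\[
S_1=\kappa Z\vol(\cB)+O\Big(\frac{W^\eps Y^2}{e^{1/3}\log Y}\Big).
\]

\emph{The range $UV>M$.} The set $\cB_{U,V}$ is empty unless $eUV\max(U,V)\le Y^3$. Together with $UV>M$, this forces
\[
UV\le Y^2e^{-2/3},\qquad Y/T^2\le U,V\le YT.
\]
These pairs form a set of measure $O((\log T)^2)$, and they satisfy $Y^{1/2}\le U,V\le Y^2$. For such a pair and for $m\ge UV/2$, Lemma~\ref{upper} gives
\[
N(m,\cB_{U,V})\ll e^\eps\varrho(m)\Big(1+\frac{Y^2}{e^{1/3}UV}\Big)\ll\frac{e^\eps Y^2}{e^{1/3}}\cdot\frac{\varrho(m)}{UV}.
\]
Hence, by Lemma~\ref{key},
\[
S_2\ll\frac{W^\eps Y^2}{e^{1/3}}\,(\log T)^2\,\frac{(\log\log Y)^{2/3}}{(\log Y)^{1/18}}\ll\frac{W^\eps Y^2}{e^{1/3}(\log Y)^{1/20}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $X:=\xi\max(\sigma,\vartheta)\ge\sqrt\xi$. By (H1)--(H3), the proposition applies to every term of \eqref{param}, with $Y=X/b$. Denote the corresponding constants by $\alpha_{b,e}$, $\kappa_{b,e}$ and $Z_b$. We have
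\[
r_3(cb^3e)\ll(\|F\|be)^\eps,\qquad\log(2+X)\ll b^\eps\log(2+X/b),\qquad\sum_{e\mid P_b^\infty}e^{-1/4}\ll P_b^\eps.
\]
So the errors add up to
\[
\ll\frac{\|F\|^\eps X^2}{(\log(2+X))^\eta}\sum_{b\ge1}b^{\eps-2}\ll\frac{\|F\|^\eps(\sigma^2+\vartheta^2)\xi^2}{(\log\xi)^\eta}.
\]
The main terms add up to $\vol(\cR)\xi^2\sum_{b\ge1}C_b$, where
\[
C_b:=b^{-2}\sum_{e\mid P_b^\infty}r_3(cb^3e)\,\kappa_{b,e}Z_b.
\]
The double series converges absolutely by \eqref{kappa}. Lemma~\ref{constant} below evaluates it, which finishes the proof.
\end{proof}

\section{Interpretation of $K(F)$ by local densities}

\begin{lemma}\label{constant}
We have $\sum_{b\ge1}C_b=K(F)L(1,\chi)L(1,\chi^2)$.
\end{lemma}

\begin{proof}
Give $\Z_p^2$ its Haar probability measure, and write $v_p(\bx):=\min(v_p(x_1),v_p(x_2))$. Note that $F\ne0$ almost everywhere. For $p\nmid q$ and $j\ge0$, put
\[
\beta_p(j):=\int_{v_p(\bx)=j}r_3\big(p^{v_p(F(\bx))}\big)\dd\bx.
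\]
As $r_3=1*(\chi*\chi^2)$, we have
\begin{equation}\label{betasum}
\sum_{j\ge0}\beta_p(j)=\sum_{\nu\ge0}(\chi*\chi^2)(p^\nu)\frac{\varrho_F^+(p^\nu)}{p^{2\nu}}=\frac{K_p(F)}{(1-\chi(p)/p)(1-\chi^2(p)/p)}.
\end{equation}
The series converge absolutely by Lemma~\ref{upper} applied to $F_0$.

For almost every $\bx\in\prod_{p\mid q}\Z_p^2$, the element $u:=F(\bx)\prod_{p\mid q}p^{-v_p(F(\bx))}$ is defined and is a unit. Put $w(\bx):=1+\chi(u)+\chi^2(u)$. As soon as $\prod_{p\mid q}p^{v_p(F(\bx))}$ divides $q^{j-1}$, the class of $F(\bx)$ modulo $q^j$ lies in $\cE_{q^j}$ if and only if $w(\bx)=3$. Dominated convergence gives $K_q(F)=\int w$. Let $\gamma_b$ be the integral of $w$ over the set where $v_p(\bx)=v_p(b)$ for all $p\mid q$. We claim that
\begin{equation}\label{Cb}
C_b=\gamma_b\prod_{p\nmid q}\beta_p(v_p(b)).
\end{equation}

Consider first a prime $p\nmid P_b$. The $\bx\in\Z_p^2$ with $v_p(\bx)=0$ and $p^\nu\mid F(\bx)$ have measure $(1-p^{-2})g(p^\nu)$. Hence
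\[
Z_b\prod_{p\nmid P_b}(1-p^{-2})=\prod_{p\nmid P_b}\beta_p(0).
\]
For the remaining primes, view $\alpha_{b,e}$ as the integral of $a(\by)$ over $\prod_{p\mid P_b}\Z_p^2$. It is taken over the set where $v_p(\by)=0$ and $v_p(F_0(\by))=v_p(e)$ for all $p\mid P_b$. On this set, with $\bx=b\by$,
\[
r_3(cb^3e)\,a(\by)=w(\bx)\prod_{p\mid P_b,\ p\nmid q}r_3\big(p^{v_p(F(\bx))}\big).
\]
Indeed, $r_3(p^\nu)=1$ for $p\mid q$, so the product equals $r_3(cb^3e)$. If it is non-zero, Lemma~\ref{hyp} shows that $\chi$ takes the value $1$ on the part of $cb^3e$ prime to $q$, and then $a(\by)=w(\bx)$. The substitution $\bx=b\by$ multiplies measures by $b^{-2}$. Summing over $e$, we obtain
\[
b^{-2}\sum_{e\mid P_b^\infty}r_3(cb^3e)\,\alpha_{b,e}=\gamma_b\prod_{p\mid P_b,\ p\nmid q}\beta_p(v_p(b)),
\]
and \eqref{Cb} follows.

Finally, let $z\ge q$, and sum \eqref{Cb} over the $b$ with no prime factor greater than $z$. The result is
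\[
K_q(F)\prod_{p\le z,\ p\nmid q}\Big(\sum_{j\ge0}\beta_p(j)\Big)\prod_{p>z}\beta_p(0).
\]
As $z\to\infty$, the last product tends to $1$ by \eqref{euler} and (B). The lemma now follows from \eqref{betasum} and the Euler products for $L(1,\chi)$ and $L(1,\chi^2)$.
\end{proof}

\end{document}
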